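\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{A H\"older version of the Oxtoby--Ulam theorem. Applications.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the probability measures on the torus $\T^d$ that a bi-H\"older homeomorphism can send to the Lebesgue measure. They are exactly those whose mass on balls lies between two powers of the radius; neither absolute continuity nor doubling is needed. Under a stronger lower bound, satisfied by every measure that dominates a multiple of the Lebesgue measure, we also find the critical H\"older exponent of the homeomorphism: it is the Frostman dimension divided by $d$. We show that full support cannot replace this lower bound. Applications concern the Jacobian equation, embeddings with positive volume and multiplicative chaos.
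\end{abstract}

\noindent{\small{\bf Key words or phrases:} Homeomorphic measures, H\"older homeomorphisms, Frostman measures, prescribed Jacobian, discrepancy.}

\section{Introduction}

Let $\mu$ be a Borel probability measure on the torus $\T^d=\R^d/\mathbb Z^d$, $d\geq2$, and let $\lambda$ be the Lebesgue measure. We look for a homeomorphism $h$ of $\T^d$ such that
\begin{equation}\label{main}
h_\#\mu=\lambda,\qquad\text{that is,}\qquad \lambda(h(A))=\mu(A)\ \text{ for every Borel set }A.
\end{equation}
By the homeomorphic measures theorem of Oxtoby and Ulam \cite{OU,AP}, a solution exists if and only if $\mu$ has full support and no atoms. That theorem says nothing about the modulus of continuity of $h$.

When $\mu$ has a density $f$, \eqref{main} is the weak form of the Jacobian equation
\begin{equation}\label{jac}
\det\nabla h=f,
\end{equation}
and much more is known. A positive H\"older density yields a diffeomorphism \cite{Mo,DM}. Rivi\`ere and Ye \cite{RY} obtained H\"older solutions for densities bounded above and below, with any exponent less than $1$ if $f$ is also continuous. Lipschitz solutions need not exist \cite{BK,McM,DKK}; see \cite{DK} for intermediate moduli. The regularity theory of optimal transport gives H\"older maps under a doubling condition on convex sets \cite{Ca,JS}, which fails for many fractal measures. For one such class, multiplicative chaos, Rhodes and Vargas \cite{RV} constructed transport maps that are defined almost everywhere. Finally, H\"older maps with the best exponent from fractals or cubes onto cubes are built in \cite{KMZ,Zi,BP,Sh}, but these maps are not injective.

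This leaves two questions, which to our knowledge have remained open. Which measures admit a bi-H\"older solution of \eqref{main}? And does the dimension of $\mu$, which is an obvious obstruction, give the true H\"older exponent of $h$? We answer the first question completely. We answer the second one positively under a lower bound on $\mu$, such as $\mu\geq c\lambda$, and negatively in general. Consequences are discussed in Section \ref{sec:appl}.

\section{Background and main results}

We first record what a H\"older solution of \eqref{main} requires of $\mu$. Balls are closed, $|A|$ stands for $\lambda(A)$, and $C,c$ are positive constants that may change from line to line. A homeomorphism is \emph{bi-H\"older} if it and its inverse are H\"older continuous, with some positive exponents.

\subsection{Reminder on power bounds}\label{sec:nec}

Consider the following conditions, each required for some positive constants:
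\begin{align}
&\mu(B(x,r))\leq Cr^s&&\text{for all }x\in\T^d,\ 0<r\leq1,\tag{$U_s$}\\
&\mu(B(x,r))\geq cr^b&&\text{for all }x\in\T^d,\ 0<r\leq1,\tag{$L_b$}\\
&\mu(A)\geq c|A|^N&&\text{for all Borel sets }A.\tag{$V$}
\end{align}
The \emph{Frostman dimension} $s(\mu)$ is the supremum of the $s$ for which $(U_s)$ holds. Condition $(V)$ holds when $\mu\geq c\lambda$, and it puts no restriction on the singular part of $\mu$.

Let $h$ solve \eqref{main}. If $h$ is $\alpha$-H\"older, then $h(B(x,r))$ has diameter at most $Cr^\alpha$, so that $(U_{d\alpha})$ holds. Hence
\begin{equation}\label{nec}
\alpha\leq s(\mu)/d .
\end{equation}
If $h^{-1}$ is $\alpha'$-H\"older, then $h(B(x,r))$ contains a ball of radius $cr^{1/\alpha'}$, so that $(L_{d/\alpha'})$ holds.

\subsection{Bi-H\"older solutions}

These necessary conditions turn out to be sufficient.

\begin{theorem}\label{thA}
Equation \eqref{main} has a bi-H\"older solution if and only if $\mu$ satisfies $(U_s)$ and $(L_b)$ for some $s,b>0$.
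\end{theorem}

Suppose first that $s>d-1$. Then $\mu$ does not charge Lipschitz hypersurfaces, and their thin neighbourhoods have polynomially small mass. This allows us to make the back-and-forth construction of Oxtoby and Ulam quantitative. When $s\leq d-1$, the dimension of $\mu$ has to be raised beforehand. We do so at the fastest rate that a H\"older map allows, which leads to our second result.

\subsection{The critical exponent}

\begin{theorem}\label{thB}
Let $\mu$ satisfy $(U_s)$ with $0<s\leq d$. Assume in addition that
\begin{enumerate}
\item[(i)] $\mu$ satisfies $(V)$, or
\item[(ii)] $\mu$ satisfies $(L_b)$ for some $b<s+1$.
\end{enumerate}
Then, for every $\alpha<s/d$, equation \eqref{main} has a bi-H\"older solution $h$ which is $\alpha$-H\"older. By \eqref{nec}, the supremum of the H\"older exponents of the solutions is therefore $s(\mu)/d$.
\end{theorem}

Let us explain the strategy. To approach equality in \eqref{nec}, the map must magnify the balls that carry $\mu$ by almost the same factor in all $d$ directions. If $\mu$ charges a hyperplane, for instance, the hyperplane has to be crumpled at every scale. We build a weak move that does this without loss: it is $\beta$-H\"older for some $\beta$ close to $1$, and it multiplies the dimension of the measure by $1/\beta$. It alternates small shears, placed at well separated scales as in Nash's iteration \cite{Na}, with expansions in the direction that has been stretched least so far. Finitely many such moves bring the dimension close to $d$. The technique of transporting a singular measure through a finite chain of weak steps, while tracking a Frostman exponent, is due to Rhodes and Vargas \cite{RV}. Their steps come from the infinite divisibility of the chaos and are not available for a general measure.

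It then remains to reach $\lambda$ exactly, at almost no cost in the exponent. We use the rearrangement of Knothe and Rosenblatt \cite{Kn,Ro} along a family of slightly bent lines. The bends are chosen by the rounding method of Beck and Fiala \cite{BF}, so that neighbouring curves collect nearly the same mass.

The next result shows that the lower bounds on $\mu$ are not an artefact of the proof.

\begin{proposition}\label{propC}
1) There is a measure with bounded density and full support for which \eqref{main} has no H\"older solution.

2) For every $b>d^2/(d-1)$, there is a measure with bounded density satisfying $(L_b)$ for which every $\alpha$-H\"older solution has $\alpha\leq d^2/(b(d-1))<1$.
\end{proposition}

\begin{remark}
For $s=d$, the threshold $d+1$ in (ii) thus cannot be raised beyond $d+1+\frac1{d-1}$, and the endpoint $\alpha=1$ fails by \cite{DKK}. We do not settle the endpoint $\alpha=s/d$ for $s<d$. Nor do we determine the best exponent in Theorem \ref{thA} when both (i) and (ii) fail.
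\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Jacobians and embeddings with positive volume}

Let $f\in L^q(\T^d)$, $1<q\leq\infty$, satisfy $\inf f>0$ and $\int f=1$. Then $f\lambda$ satisfies $(U_{d(1-1/q)})$ and $(V)$. So \eqref{jac} has, in the sense of \eqref{main}, a bi-H\"older solution with any prescribed exponent $\alpha<1-1/q$. By \eqref{nec}, densities with a power singularity show that $1-1/q$ cannot be increased. Singular data give the following statement about sets.

\begin{corollary}
Let $E\subset\T^d$ be a Borel set of Hausdorff dimension larger than $d\alpha$, and let $0<\delta<1$. There is a bi-H\"older homeomorphism $h$ of $\T^d$ which is $\alpha$-H\"older and satisfies $|h(E)|\geq1-\delta$.
\end{corollary}

\begin{proof}
By Frostman's lemma, $E$ carries a probability measure $\nu$ satisfying $(U_s)$ for some $s>d\alpha$. Apply Theorem \ref{thB} to $(1-\delta)\nu+\delta\lambda$.
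\end{proof}

If the dimension of $E$ is less than $d\alpha$, all its $\alpha$-H\"older images are null, so the threshold is sharp. For example, a $k$-dimensional subtorus can be moved onto a set of almost full volume by an ambient homeomorphism of any exponent below $k/d$.

\subsection{Doubling measures and multiplicative chaos}

A measure on $\T^d$ that is doubling on balls satisfies $(U_s)$ and $(L_b)$ for some $s,b>0$. By Theorem \ref{thA}, any two doubling probability measures therefore differ by a bi-H\"older change of coordinates.

Doubling is not needed, however. Let $M$ be a Gaussian multiplicative chaos on $\T^d$ with parameter $0<\gamma<\sqrt{2d}$, for a covariance equal to $-\log|x-y|$ plus a continuous function. For $q<2d/\gamma^2$, including negative $q$, one has (see \cite{RVrev})
$$\E\big[M(B(x,r))^q\big]\leq Cr^{(d+\gamma^2/2)q-\gamma^2q^2/2}.$$
Take $q=\pm\sqrt{2d}/\gamma$ and set $s_\pm=(\sqrt{2d}\pm\gamma)^2/2$. By the Borel--Cantelli lemma on dyadic cubes, $M$ almost surely satisfies $(U_s)$ for all $s<s_-$ and $(L_b)$ for all $b>s_+$. So, in every dimension and in the whole subcritical range, the normalized chaos is almost surely the pullback of $\lambda$ by a bi-H\"older homeomorphism. If $\gamma<1/\sqrt{8d}$, then $s_+<s_-+1$, and Theorem \ref{thB} provides every exponent below $(1-\gamma/\sqrt{2d})^2$. This is optimal, since the local dimensions of $M$ come arbitrarily close to $s_-$ \cite{Be}.

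\section{Proofs}

We begin with the weak move on which both theorems rest.

\subsection{Fundamental step}

For $p\geq1$, set
$$I_\mu(r)=\int\mu(B(x,r))^p\,\mu(dx),\qquad \dim_p\mu=\liminf_{r\to0}\frac{\log I_\mu(r)}{p\log r}.$$
We have
\begin{equation}\label{dims}
(U_s)\Rightarrow\dim_p\mu\geq s,\qquad \dim_p\mu>s\Rightarrow(U_{sp/(p+1)}),\qquad\dim_p\mu\leq d.
\end{equation}
The second fact follows from $\mu(B(x,r))^{p+1}\leq I_\mu(2r)$. The third is H\"older's inequality on a partition into cubes of diameter at most $r$.

\begin{proposition}\label{step}
Let $p\geq1$ and $0<\sigma<d$. There is $\beta\in(0,1)$ with the following property. For every $\mu$ with $\dim_p\mu>0$, there is a bi-H\"older homeomorphism $g$ which is $\beta$-H\"older and satisfies
$$\dim_p(g_\#\mu)\geq\frac{\min(\dim_p\mu,\sigma)}{\beta},\qquad |g(A)|\leq C|A|^{1/2}\ \text{ for all Borel sets }A.$$
\end{proposition}

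\begin{proof}
\emph{Step 1: parameters.} Fix $\sigma'\in(\sigma,d)$, then $\kappa\in(0,1)$ and an integer $m$ such that
$$\sigma'':=\sigma'(1-\kappa)\frac m{m+6}>\sigma.$$
We will choose $\eta\in(0,1/2)$ small in terms of $d,p,\kappa$, and then an integer $D$ large in terms of all these numbers. None of these choices depends on $\mu$. Put
$$G=1+2\eta,\qquad\Lambda=D^{m+6},\qquad r_k=\Lambda^{-k},$$
and define $\beta$ by $G^kr_k=r_k^\beta$. In Steps 2--4, the constants $C,c$ depend only on $d$ and $p$.

Let $M(x,r)=\max(\mu(B(x,r)),r^{\sigma'})$. We call $x$ \emph{$\ell$-heavy} if $M(x,\ell/D)>D^{-\sigma'}M(x,\ell)$. This forces
\begin{equation}\label{heavy}
\mu(B(x,\ell/D))>D^{-\sigma'}\max\big(\mu(B(x,\ell)),\ell^{\sigma'}\big).
\end{equation}
Let $\mathcal L_k=\{r_kD^{-i}:2\leq i\leq m+1\}$, and let $\pi_k(x)$ be the proportion of the $\ell\in\mathcal L_k$ for which $x$ is $\ell$-heavy. Since $M(x,\cdot)$ is nondecreasing,
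\begin{equation}\label{light}
M(x,r_{k+1})\leq D^{-\sigma'm(1-\pi_k(x))}M(x,r_k).
\end{equation}
We construct random smooth diffeomorphisms $g_0=\id$ and $g_{k+1}=g_k\circ S_k\circ T_k$. Writing $J_k=\det\nabla g_k$, they will satisfy everywhere
\begin{equation}\label{inv}
|\nabla g_k|\leq G^k,\qquad|\nabla^2g_k|\leq\frac{G^k}{D^2r_k},\qquad|\nabla\log J_k|\leq\frac1{r_k}.
\end{equation}

\emph{Step 2: the maps $S=S_k$ and $T=T_k$.} Given $g_k$, choose successively and uniformly at random
\begin{itemize}
\item a scale $\ell\in\mathcal L_k$, and a translate of the tiling of $\T^d$ by cubes of side $a=\ell/(2d)$;
\item an index $j\in\{1,\dots,d\}$ and a phase $\vartheta\in[0,2\pi]$;
\item a vector $\xi$ in the unit ball of the hyperplane $e_j^\perp$.
\end{itemize}
Define the volume preserving shear
$$S(x)=x+\frac{\eta r_k}{2\pi}\sin\Big(\frac{2\pi x_j}{r_k}+\vartheta\Big)\xi.$$
It satisfies $|\nabla S^{\pm1}|\leq1+\eta$ and $|\nabla^2S|\leq C/r_k$.

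Let $R$ be a tile with centre $z$. Choose measurably a unit vector $v_0$ minimizing $|\nabla g_k(z)v_0|$, and set
$$c_R=(v_0\cdot e_j)\cos\Big(\frac{2\pi z_j}{r_k}+\vartheta\Big),\qquad v=\nabla S(z)^{-1}v_0=v_0-\eta c_R\xi.$$
We call $R$ \emph{active} if $|\nabla g_k(z)v_0|\leq2G^kD^{-2}$ and $|c_R|\geq1/(2\sqrt d)$. If $R$ is active, let $E_R$ be the set of $\ell$-heavy points in the cube of centre $z$ and side $a/4$. Otherwise let $E_R=\emptyset$. Mollifying an indicator, we obtain a smooth function $f$ with values in $[0,1]$, equal to $1$ on $E_R$, supported within distance $\ell/D$ of $E_R$, and such that $|\nabla^if|\leq C(D/\ell)^i$ for $i=1,2$. Note that $f$ does not depend on $\xi$.

Suppose that $n$ points of $E_R$ have mutual distances larger than $2\ell/D$. The balls of radius $\ell/D$ around them are disjoint, and their union lies in the ball of radius $\ell$ around each of them. By \eqref{heavy}, $n\leq D^{\sigma'}$. Hence
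\begin{equation}\label{sparse}
|\operatorname{supp}f|\leq CD^{\sigma'-d}a^d.
\end{equation}
On $R$, define
$$W(x)=\int_0^{a/8}\Big(1-\frac{8t}a\Big)f(x-tv)\,dt,\qquad T(x)=x+\tfrac12W(x)v.$$
Since $|v|\leq2$, the function $W$ vanishes near $\partial R$ when $D$ is large. An integration by parts gives
\begin{equation}\label{detT}
\det\nabla T=1+\tfrac12\,v\cdot\nabla W=1+\tfrac12(f-\bar f),\qquad\bar f(x)=\frac8a\int_0^{a/8}f(x-tv)\,dt .
\end{equation}
This is at least $1/2$, so $T$ is increasing on each line parallel to $v$ and is a diffeomorphism of $R$. These maps glue to a diffeomorphism $T$ of $\T^d$, with
$$|\nabla W|+|\nabla T^{\pm1}|\leq CD,\qquad|\nabla^2T|\leq CD^2/\ell,\qquad|\nabla\log\det\nabla T|\leq CD/\ell .$$
For $D$ large, $S\circ T$ moves points by at most $\eta r_k$.

\emph{Step 3: propagation of \eqref{inv}.} Let $A=\nabla(g_k\circ S)$, so that $|A|\leq(1+\eta)G^k$. Let $y$ belong to an active tile. Since $\ell\leq D^{-2}r_k$, we have $|\nabla S(y)v-v_0|\leq CD^{-2}$. By \eqref{inv}, $|\nabla g_k(S(y))-\nabla g_k(z)|\leq G^kD^{-2}$. Thus $|A(y)v|\leq CG^kD^{-2}$. Now
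$$\nabla g_{k+1}(x)=A(T(x))+\tfrac12\big(A(T(x))v\big)\otimes\nabla W(x),$$
and therefore $|\nabla g_{k+1}|\leq G^k(1+\eta+C/D)\leq G^{k+1}$ for $D$ large. Since $\ell\geq D^5r_{k+1}$, the chain rule also gives
$$|\nabla^2g_{k+1}|\leq\frac{CG^k}{r_k}+\frac{CG^kD^2}\ell\leq\frac{CG^k}{D^3r_{k+1}},\qquad|\nabla\log J_{k+1}|\leq\frac{CD}{r_k}+\frac{CD}\ell\leq\frac C{D^4r_{k+1}}.$$
So \eqref{inv} holds at rank $k+1$ when $D$ is large.

We have $\|g_{k+1}-g_k\|_\infty\leq r_k^\beta$, and $g_k$ is $r_k^{\beta-1}$-Lipschitz. Hence $g_k$ converges uniformly to a $\beta$-H\"older map $g$, with $\|g-g_k\|_\infty\leq Cr_k^\beta$. Likewise $\|g_{k+1}^{-1}-g_k^{-1}\|_\infty\leq r_k$, and $g_k^{-1}$ is $(CD)^k$-Lipschitz. So $g_k^{-1}$ converges uniformly to a H\"older map, which is the inverse of $g$.

\emph{Step 4: growth of the Jacobian.} Fix $x$ and set $X_k(x)=G^{dk}/J_k(x)$. This measures how far $g_k$ is from magnifying all directions at $x$ by $G^k$. By the last bound in \eqref{inv},
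\begin{equation}\label{Xk}
X_{k+1}(x)\leq G^de^\eta\,X_k(x)/\det\nabla T(x).
\end{equation}
Let $R$ be the tile containing $x$. If $R$ is active, the map $(t,\xi)\mapsto tv$ is injective for $t>0$, with Jacobian $|v_0\cdot e_j|(t\eta|c_R|)^{d-1}$. Split the integral defining $\bar f$ at $t=\eta a/8$ and use \eqref{sparse}. Averaging over $\xi$ alone, we get
$$\E_\xi[\bar f(x)]\leq\eta+C\eta^{-2(d-1)}D^{\sigma'-d}\leq2\eta$$
for $D$ large. If $R$ is not active, then $\bar f(x)=0$.

Write $\E_k,\P_k$ for conditioning on the first $k$ stages. Suppose that $X_k(x)\geq D^{2d}$. The smallest singular value of $\nabla g_k$ is then at most $G^kD^{-2}$ at $x$, hence at most $2G^kD^{-2}$ at $z$. Considering in turn the choices of $\ell$, of the tiling, of $j$ and of $\vartheta$, we find
$$\P_k(x\in E_R)\geq\pi_k(x)\cdot4^{-d}\cdot\frac1d\cdot\frac23 .$$
By \eqref{detT}, $(\det\nabla T(x))^{-p}\leq1-\frac13\mathbf 1_{E_R}(x)+C\bar f(x)$. If instead $X_k(x)<D^{2d}$, then \eqref{Xk} gives $X_{k+1}(x)\leq CD^{2d}$. In all cases,
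\begin{equation}\label{drift}
\E_k[X_{k+1}(x)^p]\leq e^{C_1\eta-c_1\pi_k(x)}X_k(x)^p+CD^{2dp},
\end{equation}
where $C_1,c_1$ depend only on $d,p$. We now fix $\eta$ so that $C_1\eta\leq\min(1,c_1\kappa/2)$.

\emph{Step 5: the dimension of $g_\#\mu$.} From now on constants may depend on all the data. Let $0<s<\min(\dim_p\mu,\sigma)$, so that $\int M(x,r)^p\mu(dx)\leq Cr^{sp}$. The numbers $\pi_k(x)$ are not random. Iterating \eqref{drift},
$$\E[X_n(x)^p]\leq C\sum_{i=0}^n\exp\Big(\sum_{k=i}^{n-1}\big(C_1\eta-c_1\pi_k(x)\big)\Big).$$
Consider the term of index $i<n$. If the average of $\pi_k(x)$ over $i\leq k<n$ is at least $\kappa$, this term is at most $e^{-c_1\kappa(n-i)/2}$. Otherwise it is at most $e^{n-i}$, and \eqref{light} gives $M(x,r_n)\leq\Lambda^{-\sigma''(n-i)}M(x,r_i)$. Hence the random variable
$$Y_n=\int X_n(x)^p\mu(B(x,r_n))^p\,\mu(dx)$$
satisfies
$$\E[Y_n]\leq Cr_n^{sp}\sum_{i=0}^n\Big(e^{-c_1\kappa(n-i)/2}+\big(e\Lambda^{-(\sigma''-\sigma)p}\big)^{n-i}\Big)\leq Cr_n^{sp}$$
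for $D$ large. Almost surely, then, $Y_n=O(n^2r_n^{sp})$ for every rational $s$ in this range. We fix such a realization.

Let $\nu=g_\#\mu$ and $t=G^nr_n=r_n^\beta$. Let $\rho(y)=\mu(B(y,r_n/2))/|B(y,r_n/2)|$ and $\nu_n=(g_n)_\#(\rho\lambda)$. If $|x-y|\leq r_n/2$, then $|g(x)-g_n(y)|\leq Ct$. Thus $\nu(B(w,t))\leq\nu_n(B(w,Ct))$ for all $w$. The density of $\nu_n$ is $(\rho/J_n)\circ g_n^{-1}$, so Jensen's inequality yields
\begin{align*}
t^dI_\nu(t/2)&\leq C\int\nu(B(w,t))^{p+1}dw\leq Ct^{d(p+1)}\int\rho^{p+1}J_n^{-p}\,d\lambda\\
&=Ct^dr_n^{dp}\int\rho^{p+1}X_n^p\,d\lambda .
\end{align*}
For $|x-y|\leq r_n/2$ we have $\rho(y)\leq Cr_n^{-d}\mu(B(x,r_n))$ and, by \eqref{inv}, $X_n(y)\leq eX_n(x)$. By Fubini's theorem, the last integral is at most $Cr_n^{-dp}Y_n$. So $I_\nu(r_n^\beta/2)\leq Cn^2r_n^{sp}$, which gives $\dim_p\nu\geq s/\beta$.

\emph{Step 6: the volume bound.} Let $Z_k$ be the union of the tiles of stage $k$ that contain an $\ell$-heavy point. By \eqref{heavy} there are at most $C(D/\ell)^{\sigma'}$ such tiles, so $|Z_k|\leq Cr_k^{d-\sigma'}$. The map $T_k$ preserves $Z_k$ and is the identity elsewhere, while $S_k$ preserves volume. Hence, for $n>k$,
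$$|g_k^{-1}g_n(A)|\leq|A|+\sum_{i\geq k}|Z_i|\leq|A|+Cr_k^{d-\sigma'}.$$
If $A$ is open, every compact subset of $g_k^{-1}g(A)$ lies in $g_k^{-1}g_n(A)$ for $n$ large, because $g_n^{-1}\to g^{-1}$ uniformly. Therefore $|g(A)|\leq G^{dk}(|A|+Cr_k^{d-\sigma'})$. For $D$ large, $G^d\leq\Lambda^{(d-\sigma')/2}$. Choosing $k$ with $r_k^{d-\sigma'}$ comparable to $|A|$, we get $|g(A)|\leq C|A|^{1/2}$. Outer regularity extends this to Borel sets.
\end{proof}

\subsection{Composition of the steps}

\begin{proposition}\label{compo}
Let $\mu$ satisfy $(U_s)$ with $0<s\leq d$, and let $0<\eps<1$. There is a bi-H\"older homeomorphism $g$ which is $(s/d)$-H\"older and such that $g_\#\mu$ satisfies $(U_{d-\eps})$. If $\mu$ satisfies $(V)$, so does $g_\#\mu$.
\end{proposition}

\begin{proof}
Take $\sigma=d-\eps/2$ and $p$ such that $\sigma p/(p+1)>d-\eps$. Let $\beta$ be given by Proposition \ref{step}, and let $n\geq0$ be the least integer with $s\beta^{-n}\geq\sigma$. Apply Proposition \ref{step} $n$ times, each time to the image of the previous measure. The composition $g$ is bi-H\"older and $\beta^n$-H\"older, and $\dim_p(g_\#\mu)\geq s\beta^{-n}\geq\sigma$. By \eqref{dims}, $g_\#\mu$ satisfies $(U_{d-\eps})$. Also by \eqref{dims}, $s\beta^{-n}\leq d$, that is $\beta^n\geq s/d$. Finally, the volume bound gives $|g^{-1}(A)|\geq c|A|^{2^n}$, so $(V)$ is preserved.
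\end{proof}

\subsection{Proof of Theorem \ref{thA}}

Necessity was shown in Subsection \ref{sec:nec}. For the converse, apply Proposition \ref{compo} with $\eps=1/2$. The measure $\mu_1=g_\#\mu$ satisfies $(U_{d-1/2})$, and it satisfies $(L_{b'})$ for some $b'$ because $g$ is H\"older. Let $\mu_2=\lambda$. Neither measure charges Lipschitz hypersurfaces, so we may view both on $K=[0,1]^d$. It suffices to send $\mu_1$ to $\mu_2$ by a bi-H\"older homeomorphism of $K$ that fixes $\partial K$ pointwise.

A \emph{cell of order} $L\geq2$ is a pair $(a_1,a_2)$ of $L$-bi-Lipschitz maps from $K$ into $K$ with $\mu_1(a_1(K))=\mu_2(a_2(K))$. Put $m_i(A)=\mu_i(a_i(A))$. Below, $C$ depends only on $d$ and $\mu_1$, and constant factors are absorbed into powers of $L$. The measures $m_i$ vanish on Lipschitz graphs, and they give mass at most $L^Ct^{1/2}$ to coordinate slabs of width $t$. If $B(x,r)\subset K$, then $a_i(B(x,r))\supset B(a_i(x),r/L)$ by invariance of domain, so $m_i(B(x,r))\geq L^{-C}r^C$.

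\smallskip
\emph{Cutting a cell.} Write $x=(x_1,x')$. Let $n=\lceil L^2\rceil$ and $K_l=\{(l-1)/n\leq x_1\leq l/n\}$ for $1\leq l\leq n$. Set $p_l=m_1(K_l)$ and $p=\min_lp_l\geq L^{-C}$. Let
$$\chi(x')=\min\big(1,\delta^{-1}\operatorname{dist}(x',\partial[0,1]^{d-1})\big),$$
where $\delta=L^{-C}$ is so small that $m_2(\chi<1)\leq p/4$. For $1\leq l<n$, the function
$$t\in[0,1]\longmapsto m_2\big(x_1\leq(1-\chi(x'))l/n+\chi(x')t\big)$$
is continuous and differs from $m_2(x_1\leq t)$ by at most $p/4$. It therefore takes the value $p_1+\dots+p_l$ at some point $t_l$. Put $t_0=0$ and $t_n=1$. Then $m_2(x_1\leq t_l)-m_2(x_1\leq t_{l-1})\geq p/2$, whence $t_l-t_{l-1}\geq L^{-C}$. Let $\tau$ be the piecewise affine function with $\tau(l/n)=t_l$, and
$$\psi(x)=\big((1-\chi(x'))x_1+\chi(x')\tau(x_1),\,x'\big).$$
This is an $L^C$-bi-Lipschitz homeomorphism of $K$ that fixes $\partial K$ and satisfies $m_2(\psi(K_l))=p_l$. Let $\iota_l:K\to K_l$ be the affine map that rescales the first coordinate. The pairs $(a_1\iota_l,a_2\psi\iota_l)$ are cells of order $L^C$ which subdivide the original cell. The maps $a_2\psi a_1^{-1}$ and $a_2a_1^{-1}$ agree on $a_1(\partial K)$.

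\smallskip
\emph{Iteration.} Starting from a cell of order $L$, cut in this way along each of the $d$ coordinates in turn. The pieces on the first side are images under $a_1$ of boxes with sides at most $L^{-2}$. Then cut $d$ more times with the two sides exchanged. We obtain cells of order $L^{C_0}$, for a fixed $C_0>1$, whose diameters on both sides are at most $\sqrt d/L$.

Begin with the cell $(\id,\id)$ and $L_0=2$, and repeat. The cells of generation $k$ have order $L_k=L_{k-1}^{C_0}$ and tile $K$ on both sides. Their maps $a_2a_1^{-1}$ glue to a homeomorphism $h_k$ of $K$ that fixes $\partial K$. It is $L_k^2$-bi-Lipschitz because $K$ is convex. For $i\geq k+1$, the map $h_i$ sends the first side of each cell of generation $k+1$ onto its second side. So $h_i$ and $h_i^{-1}$ converge uniformly to mutually inverse maps $h$ and $h^{-1}$, and
$$|h^{\pm1}(x)-h^{\pm1}(y)|\leq2\sqrt d\,L_k^{-1}+L_k^{2C_0}|x-y|\qquad\text{for all }k.$$
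For $|x-y|$ small, take the largest $k$ with $L_k^{2C_0+1}|x-y|\leq1$. This shows that $h^{\pm1}$ are H\"older with exponent $1/(C_0(2C_0+1))$. The two sides of each cell have equal masses and null boundaries, and their diameters tend to $0$. Hence $h_\#\mu_1=\mu_2$.\qed

\subsection{Proof of Theorem \ref{thB}}

We write points of $\T^d$ as $z=(x,y)\in\T^{d-1}\times[0,1)$. The following proposition provides the bent lines.

\begin{proposition}\label{bend}
Let $\eps>0$ with $\theta:=3d\eps<1$, and let $\nu_1,\nu_2$ be finite measures satisfying $(U_{d-\eps})$. There are a bi-Lipschitz homeomorphism $\Psi(x,y)=(x+w(x,y),y)$ of $\T^d$ and $(1-\theta)$-H\"older functions $F^1,F^2$ on $\T^{d-1}\times[0,1]$ such that, for $i=1,2$ and all Borel sets $A\subset\T^{d-1}$,
$$\Psi_\#\nu_i\big(A\times[0,y)\big)=\int_AF^i(u,y)\,du .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the form of $w$.} Fix a Lipschitz function $\chi:\R^d\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^d$ and vanishes outside $(-1,1)^d$. For $r=2^{-k}$, $k\geq k_0$, consider the cubes $Q=r(v+[-1,1)^d)$ of $\T^d$, with $v\in\mathbb Z^d$. Put $r_Q=r$ and $\chi_Q(z)=\chi(z/r-v)$ on $Q$, extended by $0$. Sorting by the class of $v$ modulo $2$ splits these cubes into $2^d$ families, each of which tiles $\T^d$. List all the families as $\mathcal F_1,\mathcal F_2,\dots$, with $k$ nondecreasing. Let $r_t$ be the value of $r$ for $\mathcal F_t$, and let $r_0=2^{-k_0}$. We will choose vectors $a_Q$ in the unit ball $\Omega$ of $\R^{d-1}$ and set
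$$w_t=\sum_{Q\in\mathcal F_1\cup\dots\cup\mathcal F_t}r_Q^{1+\eps}\chi_Qa_Q,\qquad w=\lim_tw_t .$$
For $k_0$ large, all these maps are $\frac12$-Lipschitz, whatever the $a_Q$. So $\Psi$ and the maps $\Psi_t(z)=(x+w_t(z),y)$ are $2$-bi-Lipschitz homeomorphisms.

Let $(\xi_Q)$ be independent random vectors with a fixed smooth density supported in $\Omega$. Let $\kappa_t^z$ be the density of
$$\sum_{Q\in\mathcal F_{t+1}\cup\mathcal F_{t+2}\cup\cdots}r_Q^{1+\eps}\chi_Q(z)\xi_Q .$$
For $k_0$ large it is supported in $B(0,r_t)$. One of the cubes in this sum has $r_Q=r_t/2$ and $\chi_Q(z)=1$. Hence, for every multi-index $j$,
\begin{equation}\label{kernel}
\|\partial^j\kappa_t^z\|_\infty\leq C_j\,r_t^{-(1+\eps)(d-1+|j|)} .
\end{equation}
For $\nu\in\{\nu_1,\nu_2\}$ and an interval $I\subset[0,1)$, define
$$F_t(u,I)=\int_{\T^{d-1}\times I}\kappa_t^z\big(u-x-w_t(z)\big)\,\nu(dz).$$
If $|I|\leq r_t$, only a set of points $z$ of diameter $Cr_t$ contributes. By \eqref{kernel} and $(U_{d-\eps})$,
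\begin{equation}\label{short}
F_t(u,I)\leq Cr_t^{1-d\eps}\qquad\text{when }|I|\leq r_t .
\end{equation}

\emph{Step 2: the choice of the $a_Q$.} Suppose that $w_{t-1}$ has been chosen, and let $r=r_t=2^{-k}$. Then $\Delta_t:=F_t-F_{t-1}=\sum_{Q\in\mathcal F_t}V_Q(a_Q)$, where $V_Q(a)(u,I)$ is the integral over $Q\cap(\T^{d-1}\times I)$, with respect to $\nu(dz)$, of
$$\kappa_t^z\big(u-x-w_{t-1}(z)-r^{1+\eps}\chi_Q(z)a\big)-\kappa_{t-1}^z\big(u-x-w_{t-1}(z)\big).$$
Put $\mathcal D^j=r^{(1+\eps)|j|}\partial_u^j$. We have three properties:
\begin{itemize}
\item[(a)] $\E[V_Q(\xi_Q)]=0$, by the definition of the kernels;
\item[(b)] $|\mathcal D^jV_Q(a)(u,I)|\leq C_jr^{1-d\eps}$, by \eqref{kernel} and $\nu(Q)\leq Cr^{d-\eps}$;
\item[(c)] $V_Q(a)(u,I)=0$ unless $\Psi_{t-1}(Q)$ meets $B(u,Cr)\times I$.
\end{itemize}
Let $P=\lceil d/\eps\rceil$, and let $\mathcal N$ be a maximal $r^{1+2\eps}$-separated subset of $\T^{d-1}$. Form the vector $\mathbf v_Q(a)$ with entries $\mathcal D^jV_Q(a)(u,I)$, indexed by $|j|\leq P$, by $u\in\mathcal N$, by the dyadic intervals $I$ of length at least $r$, and by the two measures. By (c), it has at most $Ckr^{-2(d-1)\eps}$ nonzero entries. By (b),
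$$\|\mathbf v_Q(a)\|_{\ell^1}\leq CB,\qquad B:=k\,r^{1-(3d-2)\eps}.$$
Thanks to (a), Lemma \ref{BF} provides vectors $a_Q$ such that $|\mathcal D^j\Delta_t(u,I)|\leq CB$ for all these indices.

There are at most $r^{-d}$ cubes, so (b) gives $|\mathcal D^j\Delta_t|\leq Cr^{-d}r^{1-d\eps}$ everywhere when $|j|=P+1$. Apply Taylor's formula at the nearest point of $\mathcal N$. Since $r^{\eps P}\leq r^d$, we get $|\mathcal D^j\Delta_t(u,I)|\leq CB$ for $|j|\leq1$, for all $u$ and all dyadic $I$ with $|I|\geq r$.

Every interval $[0,y)$ is a disjoint union of at most $k$ such dyadic intervals and an interval of length less than $r$. By (c), only boundedly many cubes contribute to this last interval at a given $u$, and (b) applies to them. Hence, for all $u$ and $y$,
\begin{equation}\label{incr}
|\Delta_t(u,[0,y))|+r_t|\nabla_u\Delta_t(u,[0,y))|\leq Ck^2r_t^{1-(3d-1)\eps}\leq Cr_t^{1-\theta}.
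\end{equation}

\emph{Step 3: the limit.} By \eqref{incr}, $F_t(u,[0,y))$ converges uniformly to a function $F(u,y)$. The function $F_0$ is Lipschitz in $u$, and
$$\sum_t\min\big(r_t^{1-\theta},|u-u'|r_t^{-\theta}\big)\leq C|u-u'|^{1-\theta}.$$
So $F$ is $(1-\theta)$-H\"older in $u$, uniformly in $y$. If $r_t/2<y'-y\leq r_t$, then \eqref{short} and \eqref{incr} give $0\leq F(u,y')-F(u,y)\leq Cr_t^{1-\theta}$. So $F$ is $(1-\theta)$-H\"older in $y$ too. Finally, for continuous $\phi$,
$$\int\phi(u)F_t(u,[0,y))\,du\longrightarrow\int_{\T^{d-1}\times[0,y)}\phi(x+w(z))\,\nu(dz),$$
which identifies $F$.
\end{proof}

We can now prove the theorem. Choose $\eps$ so small that $\theta=3d\eps$ satisfies $(1-\theta)s/d>\alpha$ and, in case (ii), $(d-\theta)s/d>b-1$. Let $g$ be given by Proposition \ref{compo} and put $\nu_1=g_\#\mu$. We apply Proposition \ref{bend} to $\nu_1$ and to a measure $\nu_2$ specified below. For $I=[y,y']$, write $F^i(u,I)=F^i(u,y')-F^i(u,y)$. We claim that, for some $N'\geq1$,
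\begin{equation}\label{lower}
F^1(u,I)\geq c|I|^{N'}\qquad\text{for all }u\text{ and }I.
\end{equation}

\emph{Case (i).} The measure $\nu_1$ satisfies $(V)$, and we may assume that $N\geq2$. Let $f$ be the density of its absolutely continuous part. Apply $(V)$ to the set $\{f\leq\tau\}$, deprived of a null set carrying the singular part. This gives $|\{f\leq\tau\}|\leq C\tau^{1/(N-1)}$. Hence $f^{-a}\in L^{d/\eps}$ for some $a>0$, and $\nu_2=f^{-a}\lambda$ satisfies $(U_{d-\eps})$. H\"older's inequality yields $|A|^{1+a}\leq\nu_1(A)^a\nu_2(A)$ for every Borel set $A$. Take $A=\Psi^{-1}(B(u,t)\times I)$, whose volume is at least $ct^{d-1}|I|$. Dividing by $t^{(d-1)(1+a)}$ and letting $t\to0$, we obtain
$$c|I|^{1+a}\leq F^1(u,I)^aF^2(u,I).$$
Since $F^2$ is bounded, \eqref{lower} follows.

\emph{Case (ii).} Take $\nu_2=\nu_1$. We may assume that $|I|\leq1/2$. Let $t\in(0,1/8)$ be such that $F^1(u,I)\leq t^{1-\theta}$. Since $F^1$ is $(1-\theta)$-H\"older, the $t$-neighbourhood of $\{u\}\times I$ has $\Psi_\#\nu_1$-mass at most $Ct^{d-\theta}$. The map $H=\Psi\circ g$ is $(s/d)$-H\"older. So the connected set $\Gamma=H^{-1}(\{u\}\times I)$ has diameter at least $c|I|^{d/s}$, and $H$ sends its $r$-neighbourhood into the $t$-neighbourhood above, where $r=ct^{d/s}$. This $r$-neighbourhood contains at least $\diam\Gamma/(3r)$ disjoint balls of radius $r$. By $(L_b)$,
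$$|I|^{d/s}\,t^{(b-1)d/s}\leq Ct^{d-\theta}.$$
Since $d-\theta>(b-1)d/s$, the number $t$ is at least a constant times a fixed power of $|I|$. This proves \eqref{lower}.

\smallskip
\emph{Conclusion.} For $1\leq i\leq d-1$, let $\rho_i$ be the density of the first $i$ coordinates under $\Psi_\#\nu_1$, and let $\rho_0=1$. Thus $\rho_{d-1}=F^1(\cdot,1)$. All these functions are $(1-\theta)$-H\"older, and they are bounded below by \eqref{lower}. Define the Knothe--Rosenblatt map $\Theta$ by
$$\Theta_i=\frac{\int_0^{u_i}\rho_i(u_1,\dots,u_{i-1},t)\,dt}{\rho_{i-1}(u_1,\dots,u_{i-1})}\quad(1\leq i\leq d-1),\qquad\Theta_d=\frac{F^1(u,y)}{\rho_{d-1}(u)}.$$
The component $\Theta_i$ depends only on the first $i$ variables. It is $(1-\theta)$-H\"older and periodic in the first $i-1$ of them. In the $i$-th variable it increases from $0$ to $1$, by at least $c|I|^{N'}$ over any interval $I$. So $\Theta$ is a $(1-\theta)$-H\"older homeomorphism of $\T^d$. Solving for the variables one after the other shows that its inverse is H\"older. Its components are the successive conditional distribution functions of $\Psi_\#\nu_1$, so it sends this measure to $\lambda$. The map $h=\Theta\circ\Psi\circ g$ solves \eqref{main}, is bi-H\"older, and has exponent $(1-\theta)s/d>\alpha$.\qed

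\subsection{Proof of Proposition \ref{propC}}

We use the classical slicing argument for packings by balls, see \cite{We}. Let $(\varrho_k)_{k\geq1}$ be nonincreasing, with $0<\varrho_k\leq2^{-k}/4$. At stage $k$, put a ball of radius $\varrho_k$ at the centre of each closed dyadic cube of side $2^{-k}$ that meets no ball of an earlier stage. The resulting balls $B_i$ are disjoint. Let $\mu$ be the normalized Lebesgue measure on their union. Every dyadic cube of side $2^{-k}$ meets some $B_i$ of radius at least $\varrho_k$. So every ball of radius $C2^{-k}$ has mass at least $c\varrho_k^d$.

Suppose that an $\alpha$-H\"older homeomorphism $h$ solves \eqref{main}, and that
\begin{equation}\label{series}
\sum_k2^{kd}\varrho_k^{\alpha(d-1)}<\infty.
\end{equation}
The sets $h(B_i)$ are compact and disjoint, they cover $\T^d$ up to a null set, and $\sum_i(\diam h(B_i))^{d-1}<\infty$. By the Borel--Cantelli lemma, almost every circle parallel to a given coordinate axis meets only finitely many of them. By Fubini's theorem, almost every such circle is covered by them up to a null set. It is then covered entirely, since a finite union of these sets is closed. Being connected, it lies in a single $h(B_i)$.

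So the indicator of $h(B_1)$ is constant on almost every circle in each coordinate direction, and hence is constant almost everywhere. This contradicts $0<|h(B_1)|=\mu(B_1)<1$.

For 1), take $\varrho_k=2^{-k^2}/4$, so that \eqref{series} holds for every $\alpha>0$. For 2), take $\varrho_k=2^{-kb/d}/4$. Then $(L_b)$ holds, and \eqref{series} holds whenever $\alpha>d^2/(b(d-1))$.\qed

\appendix

\section{Background about discrepancy}

We used the following form of the Beck--Fiala theorem \cite{BF}. We include its proof, which is the usual rounding argument.

\begin{lemma}\label{BF}
Let $\xi$ be a random element of a compact set $\Omega$, and let $\mathbf v_1,\dots,\mathbf v_n:\Omega\to\R^J$ be continuous, with $J$ finite. Assume that $\E[\mathbf v_i(\xi)]=0$ and $\|\mathbf v_i(a)\|_{\ell^1}\leq L$ for all $i$ and $a$. Then there are $a_1,\dots,a_n\in\Omega$ with $\|\sum_i\mathbf v_i(a_i)\|_{\ell^\infty}\leq2L$.
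\end{lemma}

\begin{proof}
For each $i$, write $0=\sum_lp_{il}\mathbf v_i(a_{il})$ as a finite convex combination. We modify the weights step by step. Call a weight \emph{free} if it lies in $(0,1)$, and suppose that $N\geq1$ weights are free. An index $i$ with a free weight has at least two, so there are at most $N/2$ such indices. Call a coordinate $j\in J$ \emph{large} if the sum of $|\mathbf v_i(a_{il})_j|$ over the free weights exceeds $2L$. Fewer than $N/2$ coordinates are large.

We can therefore move the free weights along a line while preserving each $\sum_lp_{il}$ and each large coordinate of $\sum_{i,l}p_{il}\mathbf v_i(a_{il})$. Stop when a free weight reaches $0$ or $1$, and repeat until none is free. Each $i$ then has exactly one weight equal to $1$, which defines $a_i$. A coordinate of the sum remains $0$ as long as it is large, and afterwards it changes by at most $2L$ in total.
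\end{proof}

\end{document}
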